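\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\dl}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\so}{\mathfrak{so}(d)}
\newcommand{\one}{\mathbf 1}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
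\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Inextensible fibers driven by space-time white noise]{The continuum limit of inextensible fiber dynamics driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation of motion of an elastic, inextensible fiber with inertia that is driven by space-time white noise. This stochastic beam equation carries a pointwise nonlinear constraint, and so far only its spatial semi-discretization, a chain of $N$ rigid links, has been known to be solvable. Assuming that drag and noise satisfy the fluctuation-dissipation relation, we construct global martingale solutions for every initial law that is absolutely continuous with respect to the Gibbs measure. They are subsequential limits of the chain, and for non-degenerate drag and no external force they converge to equilibrium. Two features of the finite-dimensional theory are lost in the limit: the Lagrange multiplier diverges like $\sqrt N$, and the equilibrium velocity becomes an isotropic white noise independent of the curve. The equation survives as a balance of angular momentum, whose flux consists of the L\'evy areas of the tangent and of the integrated velocity. The proof rests on mesh-uniform estimates for the random Gram matrix of the constraints. Uniqueness remains open.
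\end{abstract}

\maketitle
\textsc{AMS-Classification.} Primary 60H15, 74K10; Secondary 60H35, 65C30, 82C31.

\section{Introduction}\label{sec:intro}

Much is known about stochastic mechanical systems with finitely many holonomic constraints. They are globally solvable \cite{LMSVW}, their equilibria are explicit \cite{LRS}, and Lindner and Stroot \cite{LS} proved that a constraint-preserving Euler scheme converges strongly. A main motivation for \cite{LMSVW,LS}, however, is a system with a continuum of constraints, for which even the meaning of a solution has remained unclear. In this article we give a meaning to that system, construct global solutions, and show that they arise from the discrete models used in simulations.

The system describes a slender inextensible fiber in a turbulent airflow \cite{MW06,MW11}. In suitable units, the centerline $r=r(t,s)\in\bR^d$, $s\in[0,1]$, obeys
\begin{equation}\label{eq:fiber}
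\begin{gathered}
\partial_t^2r=\partial_s(\lambda\,\partial_sr)-\partial_s^4r-\Gamma\,\partial_tr+\sigma\,(b+\xi),\qquad |\partial_sr|=1,\\
r=0,\ \ \partial_sr=e\ \text{ at }s=0,\qquad \lambda=0,\ \ \partial_s^2r=\partial_s^3r=0\ \text{ at }s=1 .
\end{gathered}
\end{equation}
Here $\xi$ is an $\bR^d$-valued space-time white noise, $e$ is a unit vector, and the tension $\lambda$ is the Lagrange multiplier of the constraint. The drag matrix $\Gamma$, the noise amplitude $\sigma$ and the force $\sigma b$ may depend on $s$, $r$ and $\partial_sr$. We assume the fluctuation-dissipation relation $\Gamma=\frac\beta2\sigma\sigma^\top$ for some $\beta>0$, which is automatic for positive constant scalar coefficients. The force may depend on time and need not have a potential.

The difficulty of \eqref{eq:fiber} is that white noise supplies infinite energy, while the equation has no parabolic smoothing. The tangent $\tau=\partial_sr$ is as rough in $s$ as a Brownian path, and $\partial_tr$ is as rough as white noise. The usual elimination of $\lambda$ would require applying the inverse of $-\partial_s^2+|\partial_s\tau|^2$ to an expression containing $|\partial_s\partial_tr|^2$. Neither object is defined.

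Lindner, Marheineke, Stroot, Vibe and Wegener \cite{LMSVW} point out that nothing is known for \eqref{eq:fiber} about existence, uniqueness or the convergence of numerical schemes. They replace the fiber by a chain of $N$ rigid links, and both their results and those of \cite{LS} concern a fixed $N$. The stochastic equation with prescribed tension, hence without the constraint, is solved in \cite{BGM}. For the deterministic constrained problem see \cite{DW,GM}. We are not aware of any later existence result for \eqref{eq:fiber}.

Our approach is to describe the fiber by its tangent and by the momentum of its outer part,
\[
\tau(t,s)=\partial_sr(t,s),\qquad P(t,s)=\int_s^1\partial_tr(t,s')\,\dl s' .
\]
Let $\Omega(s)$ be a smooth family of antisymmetric matrices with $\Omega(0)=0$. Testing \eqref{eq:fiber} with the virtual displacement $Z_\Omega(s)=\int_0^s\Omega\tau\,\dl s'$ removes $\lambda$ and gives
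\begin{equation}\label{eq:balance}
\begin{aligned}
\frac{\dl}{\dl t}\int_0^1\Omega\tau\cdot P\,\dl s
={}&-\int_0^1\Omega'\tau\cdot\dl\tau-\int_0^1\Omega'P\cdot\dl P\\
&+\int_0^1\Gamma Z_\Omega\cdot\dl P+\int_0^1Z_\Omega\cdot\sigma(b+\xi)\,\dl s .
\end{aligned}
\end{equation}
All integrals are taken in the variable $s$. The first two on the right are weighted L\'evy areas, and they remain meaningful for Brownian paths without any renormalization.

Our \emph{first main result}, Theorem~\ref{theo:static}, describes the chain in equilibrium. Its Gibbs measures converge to a measure $\nu$ under which $\tau$ is a Brownian motion on the sphere and $P$ is an \emph{independent} Brownian motion in $\bR^d$. Thus the $N$ constraints on the velocity of the chain leave no trace in the limit law, although the curve stays exactly inextensible. The theorem also shows that the Lagrange multiplier, even when integrated over space and time, is of size $\sqrt N$. The solution concept of \cite{LMSVW,LS}, in which the multiplier is one of the unknowns, therefore does not pass to the limit.

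Our \emph{second main result}, Theorem~\ref{theo:main}, concerns the dynamics. If the initial densities with respect to the Gibbs measures are uniformly integrable, then the chains are tight as continuous random fields $(\tau,P)$, and every limit point solves \eqref{eq:fiber} in the sense of \eqref{eq:balance}. This yields global martingale solutions for every initial law $\nu_0\ll\nu$ and for $\nu$-almost every deterministic initial state. For $b=0$ there is a stationary solution with law $\nu$. If moreover $\Gamma$ is uniformly positive definite, the law of every limit solution tends to $\nu$ as $t\to\infty$. With sufficiently small time steps, the scheme of \cite{LS} has the same limit points (Corollary~\ref{cor:scheme}).

Several ideas are borrowed. The construction of rough solutions from invariant measures and compactness goes back to Albeverio and Cruzeiro \cite{AC}; see \cite{Fl} for absolutely continuous initial laws. Removing a multiplier by testing with infinitesimal rotations is classical in mechanics and was used by Shatah \cite{Sh} for wave maps. For the long-time behavior we use the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}. The new work lies in the degenerating geometry of the constraint. We show that Fixman's determinant \cite{Fi}, once normalized, is bounded in $L_2$ uniformly in $N$. We prove that a cancellation prevents the constraint from adding a correction to the L\'evy area of $P$. Finally, \eqref{eq:balance} governs only the normal part of $P$, and we recover the tangential part from the roughness of $\tau$.

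Let us state plainly what is not achieved. We do not prove uniqueness, so convergence holds along subsequences and without a rate. The fluctuation-dissipation relation is essential to the proof, and $\sigma$ and $\Gamma$ may not depend on the velocity. Smooth initial states form a $\nu$-null set and are not covered. Since $\nu$ has full support among admissible states, one can start in any uniform neighborhood of such a state.

Other constrained infinite-dimensional systems have a different structure. Stochastic wave equations with one global constraint are treated in \cite{BC}. Wave maps with Brownian data are studied in \cite{BLS,BJ}. There the constraint involves no derivative, so that the projection onto the tangent space is local and the equilibrium velocity is a \emph{tangential} white noise. The static convergence of a freely rotating chain to spherical Brownian motion is proved in \cite{KMS}, and the discretization of overdamped fluctuating filaments is investigated numerically in \cite{MSD}.

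The rest of the article has four sections. Section~\ref{sec:prelim} introduces the chain and the notion of a solution. Section~\ref{sec:static} proves Theorem~\ref{theo:static}, Section~\ref{sec:conv} proves Theorem~\ref{theo:main}, and Section~\ref{sec:examples} contains examples. Appendix~\ref{app:smooth} shows that \eqref{eq:fiber} and \eqref{eq:balance} are equivalent for smooth functions, and Appendix~\ref{app:fb} contains the forward-backward estimate.

\section{Preliminaries}\label{sec:prelim}

\noindent\emph{General notation.}
We write $|\cdot|$ and $x\cdot y$ for Euclidean norms and inner products, and $\langle\cdot,\cdot\rangle$ for the inner product of $L_2((0,1);\bR^d)$. The unit sphere of $\bR^d$ is $\bS$, its Laplace--Beltrami operator is $\Delta_\bS$, and $\so$ is the space of antisymmetric $d\times d$ matrices. For a finite sequence, $\Delta y_i:=y_i-y_{i-1}$. The integral of $\Phi$ against a measure $\nu$ is $\nu(\Phi)$. Exponents $p$ range over $[2,\infty)$. Constants $C,c>0$ may depend on $p$ and on the data in Assumption~\ref{ass:coeff}, but never on $N$.

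\subsection{Setting and assumptions}

\begin{assumption}[Coefficients]\label{ass:coeff}
Let $d\geq2$, $\beta>0$ and $e\in\bS$. The functions $\sigma=\sigma(s,r,\tau)\in\bR^{d\times d}$ and $b=b(t,s,r,\tau)\in\bR^d$, defined for $t\geq0$, $s\in[0,1]$ and $r,\tau\in\bR^d$, are smooth and bounded with bounded first derivatives. We set $\Gamma:=\frac\beta2\sigma\sigma^\top$.
\end{assumption}

This assumption is in force throughout. It allows $\sigma$ to be degenerate or zero.

Let $N\geq2$ and $h:=1/N$. For $r=(r_1,\dots,r_N)\in(\bR^d)^N$ put $r_0:=0$, $\tau_0:=e$, and
\[
\tau_i:=\frac{\Delta r_i}{h},\qquad g_i(r):=\frac h2\big(1-|\tau_i|^2\big)\quad(1\leq i\leq N),\qquad
U(r):=\frac1{2h}\sum_{i=1}^N|\Delta\tau_i|^2 .
\]
An index $i$ on $\sigma$, $\Gamma$ or $b$ means evaluation at $(s,r,\tau)=(ih,r_i,\tau_i)$. Let $W$ be a cylindrical Wiener process on $L_2((0,1);\bR^d)$, identified with the Brownian sheet $W(t,s)$, and put $w_i(t):=h^{-1/2}\big(W(t,ih)-W(t,(i-1)h)\big)$. The semi-discrete model is
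\begin{equation}\label{eq:chain}
\begin{aligned}
\dl r_i&=v_i\,\dl t,\\
h\,\dl v_i&=\big(-\nabla_{r_i}U-h\Gamma_iv_i+h\sigma_ib_i\big)\dl t+\sqrt h\,\sigma_i\,\dl w_i+\tau_{i+1}\,\dl\mu_{i+1}-\tau_i\,\dl\mu_i,\\
g_i(r)&=0,
\end{aligned}
\end{equation}
for $1\leq i\leq N$, where terms with index $N+1$ are absent. The constraint force equals $\nabla g(r)\,\dl\mu$, and $\dl\mu_i$ corresponds to $\lambda(t,ih)\,\dl t$. Up to the placement of the grid, this is the model of \cite{LMSVW}, except that we evaluate the external forces at the nodes instead of averaging them over neighboring edges.

\begin{notation}[Constraint manifold and Gibbs measure]
Let $\cM:=\{g=0\}$, let $G:=(\nabla g)^\top\nabla g\in\bR^{N\times N}$ be the Gram matrix, and let $\Pi:=\Id-\nabla g\,G^{-1}(\nabla g)^\top$ be the orthogonal projection onto $T_r\cM$. The Gibbs measure $\nu_N$ is the probability measure on $T\cM$ under which $r$ has density proportional to $e^{-\beta U}$ with respect to surface measure and, given $r$, the velocity $v$ is centered Gaussian with covariance $(\beta h)^{-1}\Pi$.
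\end{notation}

We use the following known facts. For (a) see \cite[Theorem~3.1]{LMSVW} and \cite[Section~2.2]{LS}; for (b) see \cite[Proposition~3.2]{LRS}.

\begin{proposition}\label{prop:known}
\textup{(a)} For every initial state in $T\cM$, the system \eqref{eq:chain} has a unique global strong solution $(r,v,\mu)$, where $\mu$ is a continuous semimartingale with $\mu(0)=0$. With $\sigma,\Gamma$ read as block diagonal matrices,
\begin{equation}\label{eq:inherent}
\dl v=\Pi\big[(-h^{-1}\nabla U-\Gamma v+\sigma b)\,\dl t+h^{-1/2}\sigma\,\dl w\big]-\nabla g\,G^{-1}D^2g(v,v)\,\dl t .
\end{equation}
\textup{(b)} If $b=0$, then $\nu_N$ is invariant, and the stationary solution on $[0,T]$ has the same law as $(r(T-t),-v(T-t))_{t\in[0,T]}$.
\end{proposition}

By the \emph{stationary chain} we always mean the solution with $b=0$ and initial law $\nu_N$.

\subsection{Solutions of the continuous model}

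The state space is $\cX:=C([0,1];\bR^d\times\bR^d)$. For $x=(\tau,P)\in\cX$ we put $r(s):=\int_0^s\tau\,\dl s'$ and evaluate $\sigma,\Gamma,b$ at $(s,r(s),\tau(s))$. A state $(r,v)\in T\cM$ of the chain is represented by the piecewise linear function $X^N=(\tau^N,P^N)\in\cX$ with
\[
X^N(ih)=(\tau_i,P_i),\qquad P_i:=h\sum_{j>i}v_j,\qquad 0\leq i\leq N .
\]
Thus $\Delta P_i=-hv_i$ and $P_N=0$.

The test functions form the Hilbert space $\cT:=\{\Omega\in H^4((0,1);\so):\Omega(0)=0\}$. For $\Omega\in\cT$ and $x\in\cX$ let
\[
Z_\Omega(s):=\int_0^s\Omega\tau\,\dl s',\qquad m_\Omega(x):=\langle\Omega\tau,P\rangle .
\]
With the dyadic Riemann sums $I_n(y,z):=\sum_{k=0}^{2^n-1}y(k2^{-n})\cdot\big(z((k+1)2^{-n})-z(k2^{-n})\big)$ we define continuous maps $F_n\colon\cX\to\cT^*$ by
\[
F_n(x;\Omega):=-I_n(\Omega'\tau,\tau)-I_n(\Omega'P,P)+I_n(\Gamma Z_\Omega,P).
\]

\begin{definition}\label{def:solution}
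A \emph{(global) martingale solution} of \eqref{eq:fiber} consists of a filtered probability space with a cylindrical Wiener process $W$ and a continuous adapted $\cX$-valued process $X=(\tau,P)$ such that the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
\item Almost surely, for all $t$ and $s$, we have $|\tau(t,s)|=1$, $\tau(t,0)=e$, $P(t,1)=0$ and
\[
\int_s^1\big(r(t,s')-r(0,s')\big)\,\dl s'=\int_0^tP(t',s)\,\dl t' .
\]
\item Almost surely, $F_n(X(\cdot))$ converges in $L_{1,\mathrm{loc}}([0,\infty);\cT^*)$ to a limit $F$.
\item For every $\Omega\in\cT$, almost surely, for all $t\geq0$,
\[
m_\Omega(X(t))=m_\Omega(X(0))+\int_0^t\big(F(t';\Omega)+\langle Z_\Omega,\sigma b\rangle\big)\,\dl t'+\int_0^t\langle\sigma^\top Z_\Omega,\dl W\rangle .
\]
\end{enumerate}
\end{definition}

The integral identity in (i) says that $\partial_tr=-\partial_sP$ in the sense of distributions. The definition refers neither to the chain nor to a reference measure. For smooth functions it is equivalent to \eqref{eq:fiber}, including the boundary conditions; see Appendix~\ref{app:smooth}.

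\begin{definition}
The \emph{Gibbs measure} $\nu$ is the law on $\cX$ of $(\tau,P)$, where $\tau$ is the diffusion on $\bS$ with generator $\frac1{2\beta}\Delta_\bS$ started at $e$, and $(\sqrt\beta\,P(1-s))_{s\in[0,1]}$ is an independent standard Brownian motion in $\bR^d$.
\end{definition}

\section{Analysis of the semi-discrete model}\label{sec:static}

In this section $\bE$ and $\|\cdot\|_p$ denote the expectation and the $L_p$-norm under $\nu_N$, or for the stationary chain. Our aim is the following result.

\begin{theorem}[Gibbs measures, Lagrange multiplier]\label{theo:static}
\mbox{}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
\item The law of $X^N$ under $\nu_N$ converges weakly on $\cX$ to $\nu$.
\item For the stationary chain let $\Lambda_N(t):=h\sum_{i=1}^N\mu_i(t)$. There are $C,c>0$ such that, for every $t>0$,
\[
\|\Lambda_N(t)\|_2\leq C(1+t)\sqrt N,\qquad
\liminf_{N\to\infty}\bP\big(\Lambda_N(t)\leq-ct\sqrt N\big)\geq c .
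\]
In particular, $(\Lambda_N(t))_N$ is not tight.
\end{enumerate}
\end{theorem}

\subsection{Estimates for the Gram matrix}

On $\cM$ put $c_i:=\tau_{i-1}\cdot\tau_i$ and $\kappa_i:=1-c_i^2$, so that $U=N\sum_i(1-c_i)$. The matrix $G$ is tridiagonal, with $G_{11}=1$ and with $G_{ii}=2$, $G_{i-1,i}=-c_i$ for $i\geq2$. Hence
\begin{equation}\label{eq:form}
y\cdot Gy=y_N^2+\sum_{i=2}^N\big(y_{i-1}^2+y_i^2-2c_iy_{i-1}y_i\big),\qquad y\in\bR^N .
\end{equation}
The determinant $D:=\det G$ is a polynomial in $\kappa_2,\dots,\kappa_N$. We set
\[
q_k:=\partial_{\kappa_k}\log D,\qquad G_*:=\max_k\,(G^{-1})_{kk}=\max_{j,k}|(G^{-1})_{jk}| .
\]

Let $\rho_N$ be the probability measure on $\bS^N$ proportional to $e^{-\beta U}\dl\tau_1\cdots\dl\tau_N$. The map $r\mapsto(\tau_1,\dots,\tau_N)$ is linear, so the co-area formula shows that the law of the configuration under $\nu_N$ is
\begin{equation}\label{eq:fixman}
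\frac{\sqrt D}{\rho_N(\sqrt D)}\;\rho_N .
\end{equation}
Under $\rho_N$ the $c_i$ are independent, with density proportional to $e^{\beta Nz}(1-z^2)^{(d-3)/2}$, $z\in(-1,1)$. A change of variables shows that $\beta N(1-c_i)$ converges, with all moments, to a Gamma variable with shape $(d-1)/2$. With $\bar\kappa:=\rho_N(\kappa_1)$ we obtain
\begin{equation}\label{eq:angles}
\|1-c_i\|_{L_p(\rho_N)}\leq Ch,\qquad N\rho_N(1-c_1)\to\frac{d-1}{2\beta},\qquad N\bar\kappa\to\frac{d-1}\beta .
\end{equation}

\begin{lemma}\label{lem:gram}
The following estimates hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=9mm]
\item $G_*\leq N$ and $\|G_*\|_{L_p(\rho_N)}\leq C\sqrt N$.
\item $\frac12(G^{-1})_{kk}\leq q_k\leq(G^{-1})_{kk}$ for $2\leq k\leq N$.
\item $\rho_N(D)\leq C\rho_N(\sqrt D)^2$. Consequently, $\|Y\|_p\leq C\|Y\|_{L_{2p}(\rho_N)}$ for every function $Y$ of the configuration.
\end{enumerate}
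\end{lemma}

\begin{proof}
(a) Recall that $(G^{-1})_{kk}=\max\{y_k^2:y\cdot Gy=1\}$, and let $y\cdot Gy=1$. The $i$-th summand in \eqref{eq:form} is at least $(|y_i|-|y_{i-1}|)^2$, and also at least $\kappa_iy_i^2$. The first bound and the Cauchy--Schwarz inequality give $y_k^2\leq N$ and $y_k^2\leq2y_j^2+2|j-k|$. Choose an interval $J\subset\{2,\dots,N\}$ of $L:=\lfloor\sqrt N\rfloor$ indices, all within distance $L$ of $k$. Averaging over $j\in J$ with weights $\kappa_j$ yields
\begin{equation}\label{eq:green}
(G^{-1})_{kk}\leq2L+2\Big(\sum_{j\in J}\kappa_j\Big)^{-1}.
\end{equation}
Since $\kappa_j\geq0$, we have $\rho_N(e^{-\theta\kappa_j})\leq\exp(-\theta\bar\kappa+\frac12\theta^2\rho_N(\kappa_1^2))$ for $\theta\geq0$. By Chernoff's bound and \eqref{eq:angles},
\[
\rho_N\Big(\sum_{j\in J}\kappa_j\leq\tfrac12L\bar\kappa\Big)\leq\exp\Big(-\frac{L\bar\kappa^2}{8\rho_N(\kappa_1^2)}\Big)\leq e^{-c\sqrt N}.
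\]
Thus $G_*\leq C\sqrt N$ outside an event of probability at most $Ne^{-c\sqrt N}$, on which we use $G_*\leq N$.

(b) Call $S\subset\{2,\dots,N\}$ a matching if the pairs $\{k-1,k\}$, $k\in S$, are disjoint, and let $\hat S$ be the union of these pairs. The Leibniz formula reads
\[
D=\sum_{S\text{ matching}}\ \prod_{k\in S}(\kappa_k-1)\prod_{i\notin\hat S}G_{ii}.
\]
So $D$ is affine in each $\kappa_k$. The mixed derivative $\partial_SD$ with respect to $(\kappa_k)_{k\in S}$ vanishes unless $S$ is a matching. For a matching it is the principal minor of $G$ with the indices in $\hat S$ deleted. Let $D_k$ be the $k$-th leading principal minor. Comparing the minors obtained by deleting $\{k-1,k\}$ and $\{k\}$ gives $q_k=(G^{-1})_{kk}D_{k-2}/D_{k-1}$. From $D_0=D_1=1$ and $D_k=2D_{k-1}-c_k^2D_{k-2}$ we get $D_{k-1}\leq D_k\leq2D_{k-1}$ by induction. This proves (b).

(c) Let $S$ be a matching. Jacobi's identity for complementary minors and Fischer's inequality \cite{HJ}, applied to the positive definite matrix $G^{-1}$, give
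\[
0\leq\frac{\partial_SD}{D}=\det\,(G^{-1})_{\hat S\times\hat S}\leq\prod_{k\in S}\det\,(G^{-1})_{\{k-1,k\}^2}=\prod_{k\in S}q_k .
\]
We use this at the point where all $\kappa_k$ equal $\bar\kappa$. There $D=\rho_N(D)$, and $q_k\leq C\sqrt N$ by (b) and \eqref{eq:green}. Expand $D$ around this point. The products $\prod_{k\in S}(\kappa_k-\bar\kappa)$ are orthogonal in $L_2(\rho_N)$, with squared norm at most $(Ch^2)^{|S|}$. Hence
\[
\rho_N(D^2)\leq\rho_N(D)^2\sum_S(CNh^2)^{|S|}\leq\rho_N(D)^2(1+Ch)^N\leq C\rho_N(D)^2 .
\]
H\"older's inequality $\rho_N(D)^3\leq\rho_N(\sqrt D)^2\rho_N(D^2)$ now gives the first claim. It says that the density in \eqref{eq:fixman} is bounded in $L_2(\rho_N)$, so the second claim follows from the Cauchy--Schwarz inequality.
\end{proof}

In particular, we have under $\nu_N$
\begin{equation}\label{eq:basic}
\|\kappa_i\|_p\leq2\|1-c_i\|_p\leq Ch,\qquad\|G_*\|_p\leq Ch^{-1/2}.
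\end{equation}

\subsection{Convergence of the Gibbs measures}

Let $\cG_i$ be the $\sigma$-algebra generated by \emph{all} of $c_1,\dots,c_N$ together with $\tau_1,\dots,\tau_i$. Write
\begin{equation}\label{eq:step}
\Delta\tau_i=-(1-c_i)\,\tau_{i-1}+\sqrt{\kappa_i}\,n_i .
\end{equation}
Under $\rho_N$, given $\cG_{i-1}$, the vector $n_i$ is uniformly distributed on the unit sphere of $\tau_{i-1}^\perp$. The same holds under $\nu_N$, because the density in \eqref{eq:fixman} is $\cG_0$-measurable. Note that $G$ is $\cG_0$-measurable as well.

\begin{lemma}\label{lem:sums}
Let $J\subset\{1,\dots,N\}$, and let $Y_i$ be $\bR^d$-valued functions of $r$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=9mm]
\item If each $Y_i$ is $\cG_{i-1}$-measurable, then $\|\sum_{i\in J}Y_i\cdot\Delta\tau_i\|_p\leq C(h|J|)^{1/2}\max_i\|Y_i\|_{2p}$.
\item $\|\sum_{i\in J}Y_i\cdot\Delta P_i\|_p\leq C(h|J|)^{1/2}\max_i\|Y_i\|_p$.
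\item If $S=\sum_{i,j}K_{ij}\Delta P_j\cdot\Delta P_i$ with deterministic $K_{ij}\in\bR^{d\times d}$, then
\[
\big\|S-\bE[S\,|\,r]\big\|_p\leq C\Big(h^2\sum_{i,j}|K_{ij}|^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) insert \eqref{eq:step}. The first term is handled by H\"older's inequality and \eqref{eq:basic}. The second gives a martingale, to which we apply the inequalities of Burkholder and Minkowski and then \eqref{eq:basic}. Given $r$, the vector $(\Delta P_i)_i$ is centered Gaussian with covariance $\frac h\beta\Pi\leq\frac h\beta\Id$. The conditional variances in (b) and (c) are therefore at most $\frac h\beta\sum_{i\in J}|Y_i|^2$ and $2(\frac h\beta)^2\sum_{i,j}|K_{ij}|^2$. Both claims follow, since all moments of Gaussian polynomials of degree at most two are comparable, with constants independent of the dimension.
\end{proof}

Taking $Y_i$ constant, we find
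\begin{equation}\label{eq:space}
\|X^N(s)-X^N(s')\|_p\leq C|s-s'|^{1/2},\qquad s,s'\in[0,1].
\end{equation}
The next lemma explains why the constraint on the velocity disappears.

\begin{lemma}[Coupling with white noise]\label{lem:coupling}
On an extension of $(T\cM,\nu_N)$ we have $P_i=B_i-R_i$ for $0\leq i\leq N$, where $B_N=0$, the increments $\Delta B_i$ are independent centered Gaussian vectors with covariance $\frac h\beta\Id$, the sequence $B$ is independent of $r$, and $\|R_i\|_p\leq Ch^{1/4}$. Moreover, for $A\in\so$ and $0\leq i,j<N$,
\begin{equation}\label{eq:trace}
\bE[AP_i\cdot P_j\,|\,r]=-\frac h\beta\,(G^{-1})_{i+1,j+1}\;A\tau_{i+1}\cdot\tau_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Given $(r,v)$, let $\zeta\in\bR^N$ be centered Gaussian with covariance $\frac h\beta G^{-1}$. The vector $\tilde v:=-h^{-1}\nabla g\,\zeta$ has conditional covariance $(\beta h)^{-1}(\Id-\Pi)$. Hence $v+\tilde v$ is Gaussian with covariance $(\beta h)^{-1}\Id$ and is independent of $r$. Put $B_i:=h\sum_{j>i}(v_j+\tilde v_j)$. Since $h\tilde v_j=\zeta_j\tau_j-\zeta_{j+1}\tau_{j+1}$, the sum telescopes, and
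\[
R_i=\zeta_{i+1}\tau_{i+1}\quad(i<N),\qquad R_N=0 .
\]
The bound for $R_i$ follows from \eqref{eq:basic}. Given $r$, the sequences $P$ and $R$ are centered and independent, while $\bE[AB_i\cdot B_j\,|\,r]=0$ because $A$ has trace zero. Thus $\bE[AP_i\cdot P_j\,|\,r]=-\bE[AR_i\cdot R_j\,|\,r]$, which is \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:static}\,\textup{(i)}]
The laws are tight by \eqref{eq:space}. For smooth $\varphi\colon\bR^d\to\bR$, Taylor's formula and \eqref{eq:step} give
\[
\bE[\varphi(\tau_i)-\varphi(\tau_{i-1})\,|\,\cG_{i-1}]=\frac{1-c_i}{d-1}\,\Delta_\bS\varphi(\tau_{i-1})+O\big((1-c_i)^{3/2}\big).
\]
The remainders add up to $O(h^{1/2})$ in $L_2(\nu_N)$. Under $\rho_N$, the sums
\[
\sum_{j\leq i}\big(1-c_j-\rho_N(1-c_1)\big)\,\Delta_\bS\varphi(\tau_{j-1})
\]
form a martingale for the natural filtration of $(\tau_i)$, of size $O(h^{1/2})$ in $L_4(\rho_N)$. By Lemma~\ref{lem:gram}(c) they are $O(h^{1/2})$ in $L_2(\nu_N)$. In view of \eqref{eq:angles}, every limit point of $\tau^N$ is $\bS$-valued and solves the martingale problem for $\frac1{2\beta}\Delta_\bS$, which is well posed. Finally, $\|\max_i|R_i|\|_8\leq Ch^{1/8}$. So $P^N$ may be replaced by the linear interpolation of $B$, which is independent of $\tau^N$ and converges to the required Brownian motion.
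\end{proof}

\subsection{Divergence of the Lagrange multiplier}

\begin{proof}[Proof of Theorem~\ref{theo:static}\,\textup{(ii)}]
\textbf{Step 1:} We reduce the claim to the imbalance between kinetic and potential energy. On $\cM$ we have
\[
\sum_ir_i\cdot(\tau_{i+1}\,\dl\mu_{i+1}-\tau_i\,\dl\mu_i)=-\dl\Lambda_N,\qquad r\cdot\nabla U=2U-N(1-c_1).
\]
Apply It\^o's formula to $h\,r\cdot v$ and use $|r_i|\leq1$, Lemma~\ref{lem:sums}(b) and \eqref{eq:basic}. This gives
\begin{equation}\label{eq:virial}
\Big\|\Lambda_N(t)-\int_0^tV\,\dl t'\Big\|_2\leq C(1+t),\qquad V:=h|v|^2-2U .
\end{equation}

\textbf{Step 2:} We compute the mean of $V$. The derivative of $\kappa_k^{(d-1)/2}e^{\beta Nc_k}\sqrt D$ with respect to $c_k$ has integral zero over $(-1,1)$. With $q_1=0$ this yields
\begin{equation}\label{eq:ibp}
\beta N\,\bE\kappa_k=(d-1)\,\bE c_k+\bE[c_k\kappa_kq_k].
\end{equation}
The variable $\beta h|v|^2$ is chi-squared with $(d-1)N$ degrees of freedom, and $2U=N\sum_k(\kappa_k+(1-c_k)^2)$. Summing \eqref{eq:ibp} and using \eqref{eq:basic} and Lemma~\ref{lem:gram}(b), we get
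\begin{equation}\label{eq:meanV}
\beta\,\bE V=-\sum_k\bE[\kappa_kq_k]+O(1).
\end{equation}
The same computation with $1$ in place of $D$ gives $\beta\rho_N(2U)=(d-1)N+O(1)$. By independence, $U-\rho_N(U)$ is $O(\sqrt N)$ in $L_4(\rho_N)$. Lemma~\ref{lem:gram}(c) therefore implies $\|V\|_2\leq C\sqrt N$, and the upper bound in (ii) follows.

\textbf{Step 3:} Let $L=\lfloor\sqrt N\rfloor$, $2\leq k\leq N-L$ and $y_i:=(1-|i-k|/L)_+$. By Lemma~\ref{lem:gram}(b) and \eqref{eq:form},
\[
q_k^{-1}\leq2\,y\cdot Gy\leq\frac4L+4\sum_{|i-k|\leq L}(1-c_i),
\]
so $\bE q_k^{-1}\leq Ch^{1/2}$. For large $N$, \eqref{eq:ibp} gives $\bE\kappa_k\geq ch$. Together with $\bE\kappa_k^2\leq Ch^2$ and H\"older's inequality, this implies $\bE\sqrt{\kappa_k}\geq c\sqrt h$. Hence
\[
\bE[\kappa_kq_k]\geq\frac{(\bE\sqrt{\kappa_k})^2}{\bE q_k^{-1}}\geq ch^{1/2}.
\]
By \eqref{eq:virial} and \eqref{eq:meanV}, the variable $Y:=-\Lambda_N(t)$ satisfies $\bE Y\geq ct\sqrt N$ and $\|Y\|_2\leq Ct\sqrt N$ for large $N$. The Paley--Zygmund inequality $\bP(Y\geq\frac12\bE Y)\geq(\bE Y)^2/(4\bE Y^2)$ completes the proof.
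\end{proof}

\section{Convergence to the continuous model}\label{sec:conv}

We now start \eqref{eq:chain} from laws $f_N\nu_N$, independently of $W$. The probability densities $f_N$ are assumed to be uniformly integrable, that is,
\begin{equation}\label{eq:UI}
\omega(K):=\sup_N\nu_N\big(f_N\one_{\{f_N>K\}}\big)\longrightarrow0\qquad(K\to\infty).
\end{equation}
Let $\cP_N$ be the law of the resulting process $X^N$ on $C([0,\infty);\cX)$. The corresponding law for the stationary chain is denoted by $\cQ_N$.

\begin{theorem}[Existence and convergence]\label{theo:main}
Let Assumption~\ref{ass:coeff} and \eqref{eq:UI} hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
\item The sequence $(\cP_N)$ is tight. Every limit point is the law of a global martingale solution $X$ of \eqref{eq:fiber}. This solution is locally H\"older continuous in $(t,s)$, and the law of $X(t)$ is absolutely continuous with respect to $\nu$ for every $t$.
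\item Every probability measure $\nu_0\ll\nu$ is the initial law of such a limit point, for a suitable choice of bounded functions $f_N$. For $\nu$-almost every $x\in\cX$ there is a global martingale solution with $X(0)=x$.
\item If $b=0$ and $f_N=1$, every limit point is stationary with one-time marginal $\nu$.
\item If $b=0$ and $\Gamma\geq\gamma\,\Id$ for some $\gamma>0$, every limit point satisfies
\[
\lim_{t\to\infty}\bP(X(t)\in E)=\nu(E)\qquad\text{for all Borel sets }E\subset\cX .
\]
\end{enumerate}
\end{theorem}

The proof has four parts. In Subsection~\ref{subsec:drift} we derive a discrete form of \eqref{eq:balance} and compare its drift with $F_n$. Tightness in equilibrium is shown in Subsection~\ref{subsec:tight}. Assertions (i)--(iii) are proved in Subsection~\ref{subsec:limit} and assertion (iv) in Subsection~\ref{subsec:equilibrium}. In the first two of these subsections, $\|\cdot\|_p$ still refers to equilibrium.

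\subsection{Reformulation and convergence of the drift}\label{subsec:drift}

Let $\Omega\colon[0,1]\to\so$ be Lipschitz continuous with $\Omega(0)=0$. Put $\Omega_i:=\Omega(ih)$, $A_i:=\Delta\Omega_i/h$ for $1\leq i\leq N$, $A_{N+1}:=A_N$, and
\begin{gather*}
Z_i:=h\sum_{j=1}^i\Omega_j\tau_j,\qquad m^N_\Omega:=h\sum_{i=1}^NZ_i\cdot v_i=h\sum_{j=1}^N\Omega_j\tau_j\cdot P_{j-1},\\
S_1:=\sum_{i=1}^NA_i\tau_{i-1}\cdot\Delta\tau_i,\qquad
S_2:=\sum_{i=1}^NA_{i+1}P_{i-1}\cdot\Delta P_i,\qquad
S_3:=\sum_{i=1}^N\Gamma_iZ_i\cdot\Delta P_i .
\end{gather*}

\begin{lemma}[Balance of angular momentum]\label{lem:balance}
With $F^N_\Omega:=-S_1-S_2+S_3$, every solution of \eqref{eq:chain} satisfies
\begin{equation}\label{eq:discbalance}
\dl m^N_\Omega=\Big(F^N_\Omega+h\sum_iZ_i\cdot\sigma_ib_i\Big)\dl t+\sqrt h\sum_iZ_i\cdot\sigma_i\,\dl w_i .
\end{equation}
\end{lemma}

\begin{proof}
The $Z_i$ are continuously differentiable in time, so the ordinary product rule applies. The multiplier contributes $-\sum_i\Delta Z_i\cdot\tau_i\,\dl\mu_i=0$, and the drag contributes $S_3\,\dl t$. By antisymmetry and $\Omega_0=0$,
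\[
Z\cdot\nabla U=\frac1h\sum_i\Delta\tau_i\cdot(\Omega_i\tau_i-\Omega_{i-1}\tau_{i-1})=\sum_iA_i\tau_{i-1}\cdot\tau_i=S_1 .
\]
Finally, put $v_0:=0$ and note that $\Omega_jv_j\cdot P_{j-1}=\Omega_jv_j\cdot P_j$. Summation by parts gives
\[
h\sum_i\dot Z_i\cdot v_i=\sum_j\Omega_j\Delta v_j\cdot P_{j-1}
=-h\sum_{j<N}A_{j+1}v_j\cdot P_j=\sum_{j<N}A_{j+1}\Delta P_j\cdot P_j=-S_2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:drift}
We have $\|F^N_\Omega\|_p\leq C\Lip(\Omega)$. If $\Omega\in\cT$, then for every $n$
\begin{equation}\label{eq:approx}
\limsup_{N\to\infty}\big\|F^N_\Omega-F_n(X^N;\Omega)\big\|_2\leq C\,2^{-n/2}\|\Omega\|_{C^2}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} The last summand of $S_2$ vanishes, and \eqref{eq:trace} gives
\[
\bE[S_2\,|\,r]=-\frac h\beta\sum_{i=1}^{N-1}(G^{-1})_{i,i+1}\,A_{i+1}\tau_i\cdot\Delta\tau_{i+1}.
\]
Since $G$ is $\cG_0$-measurable, Lemma~\ref{lem:sums}(a) applies. With \eqref{eq:basic} it yields
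\begin{equation}\label{eq:noanomaly}
\big\|\bE[S_2\,|\,r]\big\|_p\leq Ch^{1/2}\Lip(\Omega).
\end{equation}
The terms $S_1$, $S_3$ and $S_2-\bE[S_2\,|\,r]$ are bounded by $C\Lip(\Omega)$ in $L_p$, by parts (a), (b) and (c) of Lemma~\ref{lem:sums}, respectively. For the last term we use $P_{i-1}=-\sum_{j\geq i}\Delta P_j$. This proves the first claim.

\textbf{Step 2:} Assume $\|\Omega\|_{C^2}\leq1$ and $N\geq2^n$. Put $i_k:=\lfloor Nk2^{-n}\rfloor$, and $\hat\imath:=i_k$ for $i_k<i\leq i_{k+1}$. Define
\[
\hat S_1:=\sum_i\Omega'(\hat\imath h)\tau_{\hat\imath}\cdot\Delta\tau_i,\qquad
\hat S_2:=\sum_i\Omega'(\hat\imath h)P_{\hat\imath}\cdot\Delta P_i,\qquad
\hat S_3:=\sum_i\Gamma_{\hat\imath}Z_{\hat\imath}\cdot\Delta P_i .
\]
The values $r(ih)$ and $Z_\Omega(ih)$ computed from $X^N$ differ from $r_i$ and $Z_i$ by $O(h)$. By \eqref{eq:space}, $F_n(X^N;\Omega)+\hat S_1+\hat S_2-\hat S_3$ therefore tends to zero in $L_2$ as $N\to\infty$, for fixed $n$.

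By \eqref{eq:space}, the coefficients of $\Delta\tau_i$ in $S_1-\hat S_1$ and of $\Delta P_i$ in $S_3-\hat S_3$ are $O(2^{-n/2})$ in $L_4$. By Lemma~\ref{lem:sums}(a),(b), both differences are $O(2^{-n/2})$ in $L_2$. The difference $S_2-\hat S_2$ has the form considered in Lemma~\ref{lem:sums}(c), with
\[
K_{ij}=\Omega'(\hat\imath h)\one_{\{j>\hat\imath\}}-A_{i+1}\one_{\{j\geq i\}},\qquad h^2\sum_{i,j}|K_{ij}|^2\leq C2^{-n}.
\]
It remains to treat its conditional mean. That of $S_2$ tends to zero by \eqref{eq:noanomaly}. That of $\hat S_2=\sum_k\Omega'(i_kh)P_{i_k}\cdot P_{i_{k+1}}$ is at most $C2^nhG_*$ in absolute value by \eqref{eq:trace}, and so tends to zero in $L_2$ by \eqref{eq:basic}.
\end{proof}

\begin{remark}
A termwise estimate of $\bE[S_2\,|\,r]$ gives only $O(1)$, which would leave an unidentified force in the limit equation. The gain in \eqref{eq:noanomaly} comes from the fact that $G$ depends on the sizes of the bending angles but not on their directions.
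\end{remark}

\begin{corollary}\label{cor:cauchy}
We have $\|F_{n+1}-F_n\|_{L_2(\nu;\cT^*)}\leq C2^{-n/2}$. In particular, $F_n$ converges to a limit $F_\infty$, both $\nu$-almost surely and in $L_2(\nu;\cT^*)$.
\end{corollary}

\begin{proof}
By \eqref{eq:approx}, Theorem~\ref{theo:static}(i) and the portmanteau theorem,
\[
\nu\big(|F_{n+1}(\cdot\,;\Omega)-F_n(\cdot\,;\Omega)|^2\big)\leq C2^{-n}\|\Omega\|_{C^2}^2\leq C2^{-n}\|\Omega\|_{H^3}^2 .
\]
Sum over an orthonormal basis of $\cT$, using that the embedding $H^4\subset H^3$ on an interval is Hilbert--Schmidt.
\end{proof}

\subsection{Tightness}\label{subsec:tight}

\begin{proposition}\label{prop:time}
There is $\alpha>0$ such that the stationary chain satisfies
\[
\|X^N(t,s)-X^N(t',s)\|_p\leq C|t-t'|^\alpha
\]
for all $p$, $N$, $s\in[0,1]$ and $|t-t'|\leq1$.
\end{proposition}

\begin{proof}
It suffices to consider $s=ih$. Put $\delta:=|t-t'|$ and $\varepsilon:=\delta+h$, and write $[Y]:=Y(t)-Y(t')$. Decompose $P_j=P_j^\perp+\pi_j\tau_j$, where $\pi_j:=P_j\cdot\tau_j$. In Steps 1 and 2 we show that
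\begin{equation}\label{eq:eps}
\|[\tau_i]\|_p+\|[P_i]\|_p\leq C\varepsilon^{1/80}.
\end{equation}
By \eqref{eq:space} we may assume there that $\varepsilon$ is smaller than a fixed constant.

\textbf{Step 1:} We treat the tangent and the normal part of $P$. Let $\ell:=\varepsilon^{1/5}\geq2h$. Choose a tent function $\chi\geq0$ supported on a subinterval of $[0,1]$ of length $\ell$ that contains $ih$. Normalize it by $h\sum_j\chi_j=1$, where $\chi_j:=\chi(jh)$. Then $\chi(0)=\chi(1)=0$ and $\Lip(\chi)\leq C\ell^{-2}$. Let $A\in\so$ with $|A|\leq1$. By \eqref{eq:space},
\[
\Big\|\tau_i-h\sum_j\chi_j\tau_j\Big\|_p+\big\|A\tau_i\cdot P_i-m^N_{\chi A}\big\|_p\leq C\ell^{1/2}.
\]
The time derivative of $h\sum_j\chi_j\tau_j$ is $h^{-1}\sum_{j<N}\Delta\chi_{j+1}\,\Delta P_j$, which is $O(\ell^{-2})$ in $L_p$ by Lemma~\ref{lem:sums}(b). By \eqref{eq:discbalance}, Proposition~\ref{prop:drift} and $|Z_j|\leq1$, we have $\|[m^N_{\chi A}]\|_p\leq C(\ell^{-2}\delta+\delta^{1/2})$. Therefore
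\[
\|[\tau_i]\|_p+\|[A\tau_i\cdot P_i]\|_p\leq C\big(\ell^{1/2}+\ell^{-2}\delta^{1/2}\big)\leq C\varepsilon^{1/10}.
\]
Let $\mathfrak B$ be the basis of $\so$ formed by the matrices $e_je_k^\top-e_ke_j^\top$, $j<k$, where $(e_j)$ is the standard basis of $\bR^d$. Then
\begin{equation}\label{eq:basis}
\sum_{A\in\mathfrak B}(A\tau)(A\tau)^\top=\Id-\tau\tau^\top,\qquad\tau\in\bS .
\end{equation}
Thus $P_i^\perp=\sum_{A\in\mathfrak B}(A\tau_i\cdot P_i)A\tau_i$, and we conclude that, for all $i$,
\begin{equation}\label{eq:normal}
\|[\tau_i]\|_p+\|[P_i^\perp]\|_p\leq C\varepsilon^{1/10}.
\end{equation}

\textbf{Step 2:} We recover $\pi_i$ from $\tau$ and $P^\perp$. The idea is that $P$ and $\tau$ have almost no quadratic covariation in $s$. Hence the covariation of $P^\perp$ and $\tau$ is close to $-\pi$ times the quadratic variation of $\tau$.

Let $L:=\lceil N\varepsilon^{1/20}\rceil$, $\eta:=Lh$ and $M:=\lceil\varepsilon^{-1/40}\rceil$. Then $\eta$ is comparable to $\varepsilon^{1/20}$, and $M\eta\leq\frac12$. For a suitable sign, all indices $j_k:=i\pm kL$, $0\leq k\leq M$, lie in $\{0,\dots,N\}$. Write $\Delta_ky:=y_{j_k}-y_{j_{k-1}}$ and $\bar\pi_k:=\frac12(\pi_{j_k}+\pi_{j_{k-1}})$. Because the $\tau_j$ are unit vectors,
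\[
\Delta_k\tau\cdot\Delta_kP=\Delta_k\tau\cdot\Delta_kP^\perp+\bar\pi_k|\Delta_k\tau|^2 .
\]
Under $\rho_N$ the variables $|\Delta_k\tau|^2$, $1\leq k\leq M$, are independent, by the Markov property and rotation invariance. Their sum has mean
\[
a:=2M\big(1-\rho_N(c_1)^L\big)\geq cM\eta,
\]
since $0<\rho_N(c_1)\leq1-ch$. Using Lemma~\ref{lem:coupling} at a fixed time, we write
\begin{align*}
a\pi_i+\sum_k\Delta_k\tau\cdot\Delta_kP^\perp
={}&\sum_k\Delta_k\tau\cdot\Delta_kB-\sum_k\Delta_k\tau\cdot\Delta_kR\\
&+\pi_i\Big(a-\sum_k|\Delta_k\tau|^2\Big)+\sum_k(\pi_i-\bar\pi_k)|\Delta_k\tau|^2 .
\end{align*}
We estimate the four terms on the right in $L_p$, using \eqref{eq:space} in each case. The first is $O(\eta\sqrt M)$, because $B$ is independent of $r$. The second is $O(M\eta^{1/2}h^{1/4})$. The third is $O(\eta\sqrt M)$, by independence under $\rho_N$ and Lemma~\ref{lem:gram}(c); here we use that \eqref{eq:space} holds for $\tau^N$ under $\rho_N$ too, with the same proof. The fourth is $O((M\eta)^{3/2})$. Hence
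\[
\Big\|\pi_i+\frac1a\sum_k\Delta_k\tau\cdot\Delta_kP^\perp\Big\|_p
\leq C\big(M^{-1/2}+\eta^{-1/2}h^{1/4}+(M\eta)^{1/2}\big)\leq C\varepsilon^{1/80}.
\]
By stationarity this holds at both times $t$ and $t'$. By \eqref{eq:normal},
\[
\Big\|\Big[\frac1a\sum_k\Delta_k\tau\cdot\Delta_kP^\perp\Big]\Big\|_p\leq C\eta^{-1}\varepsilon^{1/10}\leq C\varepsilon^{1/20}.
\]
Thus $\|[\pi_i]\|_p\leq C\varepsilon^{1/80}$, and \eqref{eq:eps} follows.

\textbf{Step 3:} If $\delta\geq h^{16}$, then \eqref{eq:eps} gives the claim with $\alpha=1/1280$. For $\delta<h^{16}$ we use \eqref{eq:inherent}. We have $\|v\|_p\leq CN$, $|h^{-1}\nabla U|\leq CN^{7/2}$ and $|D^2g(v,v)|\leq4N|v|^2$. The operator norm of $\nabla g\,G^{-1}$ is at most $(\operatorname{tr}G^{-1})^{1/2}\leq N$. So all coefficients in \eqref{eq:inherent}, and also $\dot\tau_i$, are $O(N^4)$ in $L_p$. Consequently,
\[
\|[\tau_i]\|_p+\|[P_i]\|_p\leq CN^4\delta^{1/2}\leq C\delta^{1/4}.\qedhere
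\]
\end{proof}

\subsection{Identification of the limit}\label{subsec:limit}

\begin{proof}[Proof of Theorem~\ref{theo:main}\,\textup{(i)--(iii)}]
\textbf{Step 1:} We compare with equilibrium. By \eqref{eq:space}, Proposition~\ref{prop:time} and the Kolmogorov--Chentsov criterion, $(\cQ_N)$ is tight. Its limit points are stationary and are carried by locally H\"older continuous fields. Their one-time marginal is $\nu$, by Theorem~\ref{theo:static}(i). This proves (iii).

Fix $T>0$. By Girsanov's theorem, $\cP_N$ is obtained on $[0,T]$ by weighting the stationary chain with its initial density $f_N$ and with
\[
\exp\Big(\sqrt h\sum_i\int_0^Tb_i\cdot\dl w_i-\frac h2\sum_i\int_0^T|b_i|^2\,\dl t\Big).
\]
This factor has conditional mean one given the initial state, and second moment at most $C_T^2:=\exp(T\sup|b|^2)$. Hence, for every Borel functional $0\leq\Phi\leq1$ of the path on $[0,T]$ and every $K>0$,
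\begin{equation}\label{eq:contig}
\cP_N(\Phi)\leq\omega(K)+KC_T\,\cQ_N(\Phi)^{1/2}.
\end{equation}
It follows that $(\cP_N)$ is tight. Let $\cP$ be a limit point, and pass to a subsequence along which $\cP_N\to\cP$ and $\cQ_N\to\cQ$. Then \eqref{eq:contig} holds for $\cP$ and $\cQ$, first for continuous $\Phi$ and then, by approximation in $L_1(\cP+\cQ)$, for Borel $\Phi$. Thus $\cP\ll\cQ$ on $[0,T]$. This gives the H\"older continuity and the absolute continuity in (i).

\textbf{Step 2:} We verify Definition~\ref{def:solution}. Along a further subsequence, $(X^N,W)$ converges in law to a pair of continuous random fields, which we denote by $(X,W)$. The increments of $W$ after any time are independent of the past of $(X^N,W)$, and this property passes to the limit. So $W$ is a cylindrical Wiener process for the filtration generated by $(X,W)$.

Property (i) of the definition follows from $|\tau_i|=1$ and $\frac{\dl}{\dl t}h\sum_{j>i}r_j=P_i$. By Corollary~\ref{cor:cauchy},
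\[
\sum_n\int_0^T\big\|(F_{n+1}-F_n)(X(t))\big\|_{\cT^*}\,\dl t<\infty
\]
holds $\cQ$-almost surely, hence $\cP$-almost surely. This is property (ii), with $F(t;\cdot)=F_\infty(X(t);\cdot)$ for almost every $t$.

For property (iii), fix $\Omega\in\cT$ and $t\leq T$. Let $J_k(X,W)$ be the left-point Riemann sum for $\int_0^t\langle\sigma^\top Z_\Omega,\dl W\rangle$ on the uniform $k\times k$ grid of $[0,t]\times[0,1]$. The residual
\[
\mathcal R_{n,k}(X,W):=m_\Omega(X(t))-m_\Omega(X(0))-\int_0^t\big(F_n(X;\Omega)+\langle Z_\Omega,\sigma b\rangle\big)\dl t'-J_k(X,W)
\]
is a continuous functional of $(X,W)$. We compare $\mathcal R_{n,k}(X^N,W)$ with \eqref{eq:discbalance}.
\begin{itemize}[leftmargin=7mm]
\item By tightness, the fields $X^N$ are bounded and equicontinuous in probability. So the differences between the terms containing $m_\Omega$ and $b$ and their discrete counterparts tend to zero in probability as $N\to\infty$.
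\item The stochastic integrands are uniformly bounded. By It\^o's isometry and equicontinuity, $J_k(X^N,W)$ approximates the martingale in \eqref{eq:discbalance} in $L_2$, as first $N\to\infty$ and then $k\to\infty$.
\item By \eqref{eq:approx} and stationarity, $\int_0^T|F^N_\Omega-F_n(X^N;\Omega)|\,\dl t$ tends to zero in $\cQ_N$-probability, as first $N\to\infty$ and then $n\to\infty$. This is a functional of $X^N$, so by \eqref{eq:contig} the same holds in $\cP_N$-probability.
\end{itemize}
Consequently,
\[
\bE\big[|\mathcal R_{n,k}(X,W)|\wedge1\big]=\lim_N\bE\big[|\mathcal R_{n,k}(X^N,W)|\wedge1\big]\longrightarrow0\qquad(n,k\to\infty).
\]
This proves the equation at time $t$, and by continuity at all times.

\textbf{Step 3:} We prove (ii). Let $\nu_0=f\nu$. Choose positive, bounded, continuous functions $\psi_k$ on $\cX$ with $\nu(\psi_k)=1$ and $\psi_k\to f$ in $L_1(\nu)$. Regard them as functions on $T\cM$ through $X^N$. By Theorem~\ref{theo:static}(i), we can let $k(N)\to\infty$ so slowly that, for large $N$ and all $j,k\leq k(N)$, the integrals of $\psi_k$ and of $|\psi_j-\psi_k|$ under $\nu_N$ and $\nu$ differ by at most $1/k(N)$. Then $f_N:=\psi_{k(N)}/\nu_N(\psi_{k(N)})$ satisfies
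\[
\limsup_{N\to\infty}\nu_N(|f_N-\psi_j|)\leq\nu(|f-\psi_j|)\qquad\text{for every }j .
\]
This implies both \eqref{eq:UI} and the weak convergence of the initial laws to $\nu_0$.

Finally, take $\nu_0=\nu$ and consider the regular conditional law of $(X,W)$ given $X(0)=x$. For $\nu$-almost every $x$, properties (i) and (ii) of Definition~\ref{def:solution} persist. So does the Wiener property of $W$, which is determined by countably many identities. For $t$ rational and $\Omega$ in a countable dense subset of $\cT$, the stochastic integrals are almost sure limits of a subsequence of the $J_k$. Hence the equation persists for these $t$ and $\Omega$, and it extends to all $t$ and $\Omega$ by continuity.
\end{proof}

\begin{corollary}[Fully discrete scheme]\label{cor:scheme}
In the setting of Theorem~\ref{theo:main}, let $b$ be independent of time, let each $f_N$ be bounded, and fix $T>0$. There are integers $K_N$ with the following property. If \eqref{eq:chain} is solved on $[0,T]$ by the half-explicit drift-truncated Euler scheme of \cite{LS} with at least $K_N$ steps, then the linearly interpolated approximations are tight in $C([0,T];\cX)$, and every limit point is the law of a martingale solution of \eqref{eq:fiber} restricted to $[0,T]$.
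\end{corollary}

\begin{proof}
For fixed $N$, the function $g$ is quadratic, $\cM$ is compact and $G$ is invertible on $\cM$. The coefficients are locally Lipschitz continuous and of linear growth, and the initial state has all moments. Under these conditions, \cite[Theorem~4.1]{LS} states that the interpolated scheme converges to $(r,v)$ in every $L_p$, uniformly on $[0,T]$. Choose $K_N$ so that from $K_N$ steps on the expected distance to $X^N$ is at most $1/N$, and apply Theorem~\ref{theo:main}.
\end{proof}

This argument gives no bound for $K_N$.

\subsection{Convergence to equilibrium}\label{subsec:equilibrium}

\begin{proof}[Proof of Theorem~\ref{theo:main}\,\textup{(iv)}]
\textbf{Step 1:} We reduce to bounded densities. Replacing $f_N$ by $f_N\wedge K$ and normalizing changes $\cP_N$ by at most $2\omega(K)$ in total variation. This bound passes to limits along a common subsequence. We may therefore assume that $f_N\leq K$ for some $K$. Since $b=0$, we then have $\cP\leq K\cQ$ on the whole time axis, for a limit point $\cQ$ of $(\cQ_N)$. Hence $X(t)$ has a density $u_t\leq K$ with respect to $\nu$. For $\Phi\in L_1(\nu)$,
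\[
|\nu(u_{t+\delta}\Phi)-\nu(u_t\Phi)|\leq K\,\cQ\big(|\Phi(X(\delta))-\Phi(X(0))|\big).
\]
The right-hand side tends to zero with $\delta$. This is clear for bounded continuous $\Phi$ and follows for all $\Phi$ by density. So $t\mapsto\nu(u_t\Phi)$ is uniformly continuous. It suffices to show that every weak-$*$ limit point $u\in L_\infty(\nu)$ of $u_t$, as $t\to\infty$, equals $1$.

\textbf{Step 2:} We show that $u$ depends only on $\tau$. Write $\bar\Phi:=\nu(\Phi\,|\,\tau)$, computed by integrating out $P$. Let $\Phi$ be bounded and Lipschitz continuous. By Lemma~\ref{lem:coupling}, $\nu_N(\Phi(X^N)\,|\,r)-\bar\Phi(\tau^N)\to0$ in $L_2(\nu_N)$. Lemma~\ref{lem:fb} therefore yields in the limit
\[
\Big\|\int_0^\infty a(t)\,(\Phi-\bar\Phi)(X(t))\,\dl t\Big\|_{L_2(\cQ)}\leq C_\Phi\|a\|_{L_2(0,\infty)}
\]
for every compactly supported step function $a$. Since $\cP\leq K\cQ$, the function $t\mapsto\nu(u_t(\Phi-\bar\Phi))$ belongs to $L_2(0,\infty)$ by duality. Being uniformly continuous, it tends to zero. By density,
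\begin{equation}\label{eq:velocity}
\lim_{t\to\infty}\nu\big(u_t(\Phi-\bar\Phi)\big)=0\qquad\text{for all }\Phi\in L_1(\nu).
\end{equation}
In particular, $u=\bar u$.

\textbf{Step 3:} We derive a martingale property in the variable $s$. Fix $s_0\in[0,1)$ and $\Omega\in\cT$ vanishing on $[0,s_0]$. Let $\Psi=\psi(y_1,\dots,y_k)$, where $\psi\in C_b^1$, $y_j:=\int_0^{s_j}r\,\dl s$ and $s_j\leq s_0$. By Definition~\ref{def:solution}, the function $t\mapsto\nu(u_t\Psi m_\Omega)$ has derivative $\nu(u_t\Theta)$, where
\[
\Theta:=\Psi\,F_\infty(\cdot\,;\Omega)+m_\Omega\sum_j\nabla_{y_j}\psi\cdot\big(P(0)-P(s_j)\big).
\]
Since $\nu(m_\Omega\,|\,\tau)=0$, this function tends to zero by \eqref{eq:velocity}. Its derivative is uniformly continuous and therefore tends to zero as well. Hence $\nu(u\bar\Theta)=\nu(u\Theta)=0$.

Given $\tau$, the variable $m_\Omega$ is a linear function of $P|_{[s_0,1]}$. It is thus centered and independent of the increments of $P$ on $[0,s_0]$, so the second term of $\Theta$ does not contribute to $\bar\Theta$. Moreover, $\nu(F_n(\cdot\,;\Omega)\,|\,\tau)=-I_n(\Omega'\tau,\tau)$, which converges to an It\^o integral. We conclude that
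\[
\nu\Big(u\,\Psi\int_0^1\Omega'\tau\cdot\dl\tau\Big)=0 .
\]
By It\^o's isometry this extends to $\Omega'=A\one_{[s_0,s]}$ with $A\in\so$ and $s\geq s_0$. By a monotone class argument it extends to all bounded functions $\Psi$ of $\tau|_{[0,s_0]}$. So the processes $M^A(s):=\int_0^sA\tau\cdot\dl\tau$ are martingales under the probability measure $u\nu$.

\textbf{Step 4:} By \eqref{eq:basis}, we have under $\nu$
\[
\tau(s)-e+\frac{d-1}{2\beta}\int_0^s\tau\,\dl s'=\sum_{A\in\mathfrak B}\int_0^sA\tau\,\dl M^A,
\]
and this process has quadratic variation $\beta^{-1}\int_0^s(\Id-\tau\tau^\top)\,\dl s'$. Both statements remain true under $u\nu\ll\nu$. By Step 3, the right-hand side is a martingale under $u\nu$. It\^o's formula shows that $\tau$ solves the martingale problem for $\frac1{2\beta}\Delta_\bS$ under $u\nu$. Thus $\tau$ has the same law under $u\nu$ as under $\nu$. Since $u$ is a function of $\tau$, we obtain $u=1$.
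\end{proof}

\section{Examples}\label{sec:examples}

Only the values of the coefficients for $|r|\leq1$ and $|\tau|=1$ matter. In the following examples we tacitly cut them off away from this set.

\subsection{Fibers in a turbulent airflow}
Consider a fiber subject to constant gravity $f_{\mathrm g}$, to linear drag in a smooth mean flow $u_{\mathrm{air}}$ that is bounded together with its first derivatives, and to turbulent forcing of constant strength:
\[
\partial_t^2r=\partial_s(\lambda\,\partial_sr)-\partial_s^4r+f_{\mathrm g}+\gamma\big(u_{\mathrm{air}}(t,r)-\partial_tr\big)+\sigma_0\,\xi,\qquad|\partial_sr|=1 .
\]
This is the continuous model of \cite{LMSVW} with constant scalar drag and noise coefficients. For arbitrary $\gamma,\sigma_0>0$, Assumption~\ref{ass:coeff} holds with $\beta=2\gamma/\sigma_0^2$ and $b=(f_{\mathrm g}+\gamma u_{\mathrm{air}})/\sigma_0$. Theorem~\ref{theo:main}(i),(ii) provides global solutions without any smallness condition.

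\subsection{Filaments in a heat bath}
A slender body in a viscous medium has the anisotropic drag matrix
\[
\Gamma=\gamma_\parallel\,\tau\tau^\top+\gamma_\perp(\Id-\tau\tau^\top),\qquad\gamma_\parallel,\gamma_\perp>0 .
\]
Thermal noise at inverse temperature $\beta$ corresponds to $\sigma=(2\Gamma/\beta)^{1/2}$, so the noise is multiplicative and depends on $\partial_sr$. For $b=0$ all parts of Theorem~\ref{theo:main} apply. In particular, the shape of the filament converges in law, as $t\to\infty$, to the Kratky--Porod worm-like chain, that is, to the integral of a spherical Brownian motion.

\subsection{The undamped elastica}
For $\sigma=0$, equation \eqref{eq:fiber} is the Hamiltonian equation of motion of Euler's elastica without rotary inertia, and $\beta>0$ is arbitrary. Theorem~\ref{theo:main} shows that $\nu$-almost every initial state admits a global weak solution, although these states have infinite energy. It also shows that the Gibbs measure is invariant, in the sense that there is a stationary process with marginal $\nu$ whose sample paths solve the deterministic equation.

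\appendix

\section{The weak formulation for smooth functions}\label{app:smooth}

\begin{lemma}
Let $r$ and $\xi$ be smooth, with $|\partial_sr|=1$, $r(t,0)=0$ and $\partial_sr(t,0)=e$. Then \eqref{eq:balance} holds for all $\Omega\in\cT$ if and only if there is a smooth function $\lambda$ such that \eqref{eq:fiber} holds.
\end{lemma}

\begin{proof}
Put $f:=-\Gamma\partial_tr+\sigma(b+\xi)$ and $\varrho:=\partial_tP-\partial_s^2\tau-\int_s^1f\,\dl s'$. We have $\partial_t\tau=-\partial_s^2P$, $\Omega(0)=0$ and $P(t,1)=0$. Integration by parts and antisymmetry give
\begin{align*}
\langle\Omega\,\partial_t\tau,P\rangle&=-\langle\Omega'P,\partial_sP\rangle,\\
\langle\Omega\tau,\partial_tP\rangle&=-\langle\Omega'\tau,\partial_s\tau\rangle+\langle Z_\Omega,f\rangle+\langle\Omega\tau,\varrho\rangle+(\Omega\tau\cdot\partial_s\tau)\big|_{s=1}.
\end{align*}
Hence \eqref{eq:balance} says that the last two terms add up to zero. The vectors $A\tau$, $A\in\so$, span $\tau^\perp$, and $\partial_s\tau\perp\tau$. So this holds for all $\Omega$ exactly when $\varrho=-\lambda\tau$ for a scalar function $\lambda$ and $\partial_s\tau(t,1)=0$.

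The identity $\varrho=-\lambda\tau$ is equivalent to its derivative in $s$, which is the differential equation in \eqref{eq:fiber}, together with its value at $s=1$, which reads $\partial_s^2\tau=\lambda\tau$. Since $\tau\cdot\partial_s^2\tau=-|\partial_s\tau|^2$ vanishes at $s=1$, the latter condition means $\lambda=0$ and $\partial_s^2\tau=0$ there.
\end{proof}

\section{A forward-backward martingale estimate}\label{app:fb}

The following standard estimate uses the decomposition of \cite{LZ}. We include the proof to show that the constant does not depend on $N$.

\begin{lemma}\label{lem:fb}
Let $\Gamma\geq\gamma\,\Id$ with $\gamma>0$, and let $\Phi\in L_2(\nu_N)$ satisfy $\nu_N(\Phi\,|\,r)=0$. For every compactly supported step function $a$, the stationary chain satisfies
\[
\bE\Big|\int_0^\infty a(t)\,\Phi(r(t),v(t))\,\dl t\Big|^2\leq\frac2\gamma\,\nu_N(\Phi^2)\int_0^\infty a(t)^2\,\dl t .
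\]
\end{lemma}

\begin{proof}
By \eqref{eq:inherent}, the generator is $\mathcal H+\cS$. Here $\mathcal H$ is the Hamiltonian vector field, and $\cS$ acts on each tangent space as the symmetric Ornstein--Uhlenbeck operator with drift $-\Pi\Gamma v$. Its spectral gap is at least $\gamma$. By Proposition~\ref{prop:known}(b), the time-reversed process has generator $-\mathcal H+\cS$.

Let $\varphi$ be smooth on $T\cM$ and polynomial in $v$, and let $a$ be supported in $[0,T]$. Let $M$ and $\hat M$ be the Dynkin martingales of $\varphi$ for the process and for its reversal at time $T$. For $t_1<t_2\leq T$,
\[
-2\int_{t_1}^{t_2}\cS\varphi\,\dl t=M(t_2)-M(t_1)+\hat M(T-t_1)-\hat M(T-t_2).
\]
The increments of both martingales have variance $-2\nu_N(\varphi\,\cS\varphi)\leq\frac2\gamma\nu_N((\cS\varphi)^2)$ per unit time. Summing over the steps of $a$ proves the claim for $\Phi=\cS\varphi$.

On the subspace of $L_2(\nu_N)$ consisting of polynomials in $v$ of a given maximal degree with zero conditional mean, $\cS$ is bounded and invertible. Polynomials with smooth coefficients are dense in this subspace. Hence the functions $\cS\varphi$ are dense among all admissible $\Phi$, and the claim follows.
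\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
{\sc S.~Albeverio and A.-B. Cruzeiro}, {\em Global flows with invariant (Gibbs) measures for Euler and Navier--Stokes two dimensional fluids}, Comm. Math. Phys., 129 (1990), pp.~431--444.

\bibitem{BGM}
{\sc B.~Baur, M.~Grothaus, and T.~T. Mai}, {\em Analytically weak solutions to SPDEs with unbounded time-dependent differential operators and an application}, arXiv:1112.1807.

\bibitem{BLS}
{\sc B.~Bringmann, J.~L\"uhrmann, and G.~Staffilani}, {\em The wave maps equation and Brownian paths}, Comm. Math. Phys., 405 (2024).

\bibitem{BC}
{\sc Z.~Brze\'zniak and S.~Cerrai}, {\em Stochastic wave equations with constraints: well-posedness and Smoluchowski--Kramers diffusion approximation}, Comm. Math. Phys., 406 (2025), 223.

\bibitem{BJ}
{\sc Z.~Brze\'zniak and J.~Jendrej}, {\em Statistical mechanics of the wave maps equation in dimension $1+1$}, arXiv:2206.13605.

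\bibitem{DW}
{\sc M.~Deliyianni and J.~T. Webster}, {\em Theory of solutions for an inextensible cantilever}, arXiv:2005.11836.

\bibitem{Fi}
{\sc M.~Fixman}, {\em Classical statistical mechanics of constraints: a theorem and application to polymers}, Proc. Nat. Acad. Sci. U.S.A., 71 (1974), pp.~3050--3053.

\bibitem{Fl}
{\sc F.~Flandoli}, {\em Weak vorticity formulation of 2D Euler equations with white noise initial condition}, arXiv:1707.08068.

\bibitem{GM}
{\sc M.~Grothaus and N.~Marheineke}, {\em On a nonlinear partial differential algebraic system arising in technical textile industry: analysis and numerics}, arXiv:1203.3692.

\bibitem{HJ}
{\sc R.~A. Horn and C.~R. Johnson}, {\em Matrix Analysis}, Cambridge University Press, second~ed., 2013.

\bibitem{KMS}
{\sc P.~Kilanowski, P.~March, and M.~\v{S}amara}, {\em Convergence of the freely rotating chain to the Kratky--Porod model of semi-flexible polymers}, arXiv:1711.04032.

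\bibitem{LRS}
{\sc T.~Leli\`evre, M.~Rousset, and G.~Stoltz}, {\em Langevin dynamics with constraints and computation of free energy differences}, Math. Comp., 81 (2012), pp.~2071--2125.

\bibitem{LMSVW}
{\sc F.~Lindner, N.~Marheineke, H.~Stroot, A.~Vibe, and R.~Wegener}, {\em Stochastic dynamics for inextensible fibers in a spatially semi-discrete setting}, Stoch. Dyn., 17 (2017), 1750016.

\bibitem{LS}
{\sc F.~Lindner and H.~Stroot}, {\em Strong convergence of a half-explicit Euler scheme for constrained stochastic mechanical systems}, arXiv:1709.07964.

\bibitem{LZ}
{\sc T.~J. Lyons and W.~Zheng}, {\em A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque, 157--158 (1988), pp.~249--271.

\bibitem{MW06}
{\sc N.~Marheineke and R.~Wegener}, {\em Fiber dynamics in turbulent flows: general modeling framework}, SIAM J. Appl. Math., 66 (2006), pp.~1703--1726.

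\bibitem{MW11}
{\sc N.~Marheineke and R.~Wegener}, {\em Modeling and application of a stochastic drag for fibers in turbulent flows}, Int. J. Multiphase Flow, 37 (2011), pp.~136--148.

\bibitem{MSD}
{\sc O.~Maxian, B.~Sprinkle, and A.~Donev}, {\em Bending fluctuations in semiflexible, inextensible, slender filaments in Stokes flow: towards a spectral discretization}, arXiv:2301.11123.

\bibitem{Sh}
{\sc J.~Shatah}, {\em Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math., 41 (1988), pp.~459--469.

\end{thebibliography}

\end{document}
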